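\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb}

\def\R{\mathbb{R}}
\def\pa{\partial}
\def\om{\omega}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A Short Proof of the Nadirashvili--Vl\u adu\c t\\ Uniqueness Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\em Abstract.} Nadirashvili and Vl\u adu\c t associated with a compactly supported steady Euler flow $v$ a function $w$ on the space of lines in $\R^3$, and proved that $w=0$ implies $v=0$. We give a short elementary proof, valid for $C^1$ flows. If $w=0$, then the field $|v|v$ is a gradient, and incompressibility gives $\int|v|^3\,dx=0$.

\section{Introduction}

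This note gives a new proof of a uniqueness theorem in the integral geometry of steady flows of an ideal fluid.

The velocity $v=(v^1,v^2,v^3)$ and the pressure $p$ of such a flow in $\R^3$ satisfy the momentum equations
\begin{equation}\label{E}
\sum_{j=1}^3\frac{\pa (v^iv^j)}{\pa x_j}+\frac{\pa p}{\pa x_i}=0,\qquad i=1,2,3,
\end{equation}
together with
\begin{equation}\label{div}
\dv v=0.
\end{equation}
For a compactly supported solution of \eqref{E}, Nadirashvili and Vl\u adu\c t [NV] defined a function $w$ on the manifold $M$ of oriented affine lines. Its value at a line is the integral of a component of $v\otimes v$ over a half-plane bounded by that line; see Definition \ref{defw}. Their main result, [NV, Theorem 6.1], is the following.\medskip

{\bf Uniqueness Theorem.} {\em The only solution $(v,p)\in C_0^\infty(\R^3)$ of \eqref{E}--\eqref{div} with $w\equiv0$ is $v=0$, $p=0$.}\medskip

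The theorem was intended as a step towards the conjecture that all smooth compactly supported steady flows are trivial, as is the case for Beltrami flows; see [N] and [CC]. Gavrilov [G] later disproved that conjecture; see also [CLV]. Thus nontrivial flows exist, and the theorem says that $w$ detects every one of them. The function $w$ was studied further by Sharafutdinov [S2].

The only earlier proof known to us is the original one. It first converts $w=0$ into a first order differential identity, \eqref{skew} below, and deduces that $v$ is orthogonal to $\curl v$. We keep these two steps, which are formulas (6.2) and (6.4) of [NV], and prove them in full. The bulk of the argument in [NV] comes after them. It uses the vorticity equation, the Frobenius theorem and a Gauss map to foliate the flow by invariant planes, and then reaches a contradiction by studying the trajectories in one such plane with the Poincar\'e--Bendixson theorem.

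We replace all of that by one observation: the same identity implies, by linear algebra at each point, that
$$\curl(|v|v)=0.$$
An integration by parts then ends the proof. Apart from vector calculus we use only the injectivity of the Fourier transform, and we need only one continuous derivative of $v$ and $p$.\smallskip

The plan is as follows. Section 2 proves a classical fact about vector fields in the plane. In Section 3 we define $w$ and derive the differential identity, and in Section 4 we prove the theorem. Section 5, which the proof does not use, discusses the hypotheses.

\section{Plane $X$-ray Transform}

We write $\langle\cdot,\cdot\rangle$ for the Euclidean scalar product and $C_0^1$ for the class of compactly supported $C^1$ functions or fields. The next lemma is a form of the well-known description of the kernel of the $X$-ray transform on vector fields, see [S1, Chapter 2]; its proof is the usual Fourier slice argument.

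\begin{lemma}\label{plane}
Let $V=(V^1,V^2)\in C_0^1(\R^2)$. Suppose that $\int_H\langle V,e\rangle\,dx=0$ for every half-plane $H\subset\R^2$ and every vector $e$ parallel to $\pa H$. Then
\begin{equation}\label{curl2}
\frac{\pa V^2}{\pa x_1}-\frac{\pa V^1}{\pa x_2}=0.
\end{equation}
\end{lemma}

{\em Proof.} Fix a unit vector $\theta$ and take $e=(-\theta_2,\theta_1)$. The integral of $\theta_1V^2-\theta_2V^1$ over $\{\langle x,\theta\rangle>s\}$ vanishes for all $s$. Differentiating in $s$, we see that its integral over each line $\{\langle x,\theta\rangle=s\}$ vanishes too. Hence, by Fubini's theorem,
$$ir\int_{\R^2}e^{-ir\langle x,\theta\rangle}\,(\theta_1V^2-\theta_2V^1)\,dx=0\qquad\hbox{for all }r\in\R.$$
This expression is the Fourier transform of the left-hand side of \eqref{curl2} at the point $r\theta$, which is arbitrary. \hfill$\square$

\section{Function $w$ as a Flux}

In this section $(v,p)\in C_0^1(\R^3)$ is a solution of \eqref{E}. Let $m\in M$ be a line with unit direction vector $e_m$, and let $H$ be a half-plane with boundary $m$. Denote by $\nu_m$ the unit normal to $m$ pointing into $H$, so that $\nu_H=e_m\times\nu_m$ is a unit normal to $H$.

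\begin{definition}\label{defw}
Following {\rm [NV]}, set
\begin{equation}\label{w}
w(m)=-\int_H\langle v,e_m\rangle\langle v,\nu_H\rangle\,d\sigma,
\end{equation}
where $d\sigma$ is the area element.
\end{definition}

The choice of $H$ does not matter. Indeed, the integral in \eqref{w} is the flux through $H$ of the compactly supported field $\langle v,e_m\rangle v+p\,e_m$, which is divergence-free by \eqref{E}. Two half-planes with boundary $m$ bound a wedge, and the normal $\nu_H$ points into the wedge on one face and out of it on the other. The two fluxes are therefore equal by the divergence theorem.

\begin{proposition}\label{local}
If $w\equiv0$, then for every constant vector $n\in\R^3$
\begin{equation}\label{skew}
\big\langle \curl(\langle v,n\rangle v),\,n\big\rangle=0\quad\hbox{on }\R^3.
\end{equation}
\end{proposition}

{\em Proof.} After scaling $n$ and rotating the coordinates we may take $n=(0,0,1)$. On a plane $\{x_3=c\}$ consider the field $V=(v^3v^1,v^3v^2)$. If $H$ is a half-plane in this plane with boundary $m$, then $\nu_H=\pm n$, and so
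$$\int_H\langle V,e_m\rangle\,d\sigma=\mp w(m)=0.$$
Lemma \ref{plane} gives $\pa(v^3v^2)/\pa x_1-\pa(v^3v^1)/\pa x_2=0$, which is \eqref{skew}. \hfill$\square$

\section{The Uniqueness Theorem}

The following lemma contains the new step.

\begin{lemma}\label{key}
If a $C^1$ vector field $v$ on $\R^3$ satisfies \eqref{skew} for all $n$, then $|v|v=\nabla f$ for some $f\in C^2(\R^3)$.
\end{lemma}

{\em Proof.} The map $y\mapsto|y|y$ is $C^1$, with zero derivative at $y=0$. Hence $|v|v$ is a $C^1$ field whose curl vanishes at the zeros of $v$. Since a curl-free $C^1$ field on $\R^3$ is a gradient, it remains to prove that $\curl(|v|v)=0$ at each point where $v\ne0$.

Fix such a point; everything below is evaluated there. Put $\om=\curl v$ and define a linear map $A\colon\R^3\to\R^3$ by
\begin{equation}\label{A}
An=\sum_{j=1}^3n_j\curl(v^jv)=\langle v,n\rangle\,\om+\Big(\sum_{j=1}^3n_j\nabla v^j\Big)\times v.
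\end{equation}
Condition \eqref{skew} says that $\langle An,n\rangle=0$ for all $n$, that is, $A$ is skew-symmetric. Therefore, by \eqref{A},
$$-\langle Av,n\rangle=\langle An,v\rangle=\langle v,n\rangle\langle\om,v\rangle\qquad\hbox{for all }n.$$
For $n=v$ the left-hand side is zero, so $\langle\om,v\rangle=0$. The right-hand side then vanishes for all $n$, so $Av=0$. On the other hand, $\sum_jv^j\nabla v^j=|v|\,\nabla|v|$, and \eqref{A} gives
$$Av=|v|\,\big(|v|\,\om+\nabla|v|\times v\big)=|v|\curl(|v|v).$$
Thus $\curl(|v|v)=0$. \hfill$\square$

\begin{theorem}\label{main}
If $(v,p)\in C_0^1(\R^3)$ solves \eqref{E}--\eqref{div} and $w\equiv0$, then $v=0$ and $p=0$.
\end{theorem}

{\em Proof.} By Proposition \ref{local} and Lemma \ref{key} we have $|v|v=\nabla f$. Since $v$ is compactly supported and divergence-free,
$$\int_{\R^3}|v|^3\,dx=\int_{\R^3}\langle v,\nabla f\rangle\,dx=-\int_{\R^3}f\dv v\,dx=0.$$
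Hence $v=0$. Now \eqref{E} shows that $p$ is constant, and $p=0$ because its support is compact. \hfill$\square$

\section{The Role of the Hypotheses}

Incompressibility entered only in the last integration by parts, and it cannot be omitted. As noted in [NV], spherically symmetric compactly supported fields solve \eqref{E} for a suitable $p$ and have $w\equiv0$. For these fields $|v|v$ is the gradient of a radial function, in agreement with Lemma \ref{key}.

In proving that $v=0$ we used \eqref{E} only to see that $w$ is well defined. Moreover, once \eqref{skew} is known, compact support can be replaced by integrability. Condition \eqref{skew} is the vanishing of the symmetrized curl of $v\otimes v$, denoted by $\Psi(v)$ in [NV, Section 7], where the next statement appears for $v\in C_0^\infty$.

\begin{proposition}
Let $v\in C^1(\R^3)\cap L^3(\R^3)$ be a divergence-free field satisfying \eqref{skew} for all $n$. Then $v=0$.
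\end{proposition}

{\em Proof.} Write $|v|v=\nabla f$ by Lemma \ref{key}. Let $K_R=\{R<|x|<2R\}$, and let $c_R$ be the mean value of $f$ on $K_R$. Below, $C$ denotes constants independent of $R$. The Poincar\'e inequality on $K_1$, rescaled to $K_R$, gives
$$\|f-c_R\|_{L^{3/2}(K_R)}\le CR\,\|\nabla f\|_{L^{3/2}(K_R)}=CR\,\|v\|^2_{L^3(K_R)}.$$
Choose a smooth function $\chi\ge0$, equal to $1$ for $|x|\le R$ and to $0$ for $|x|\ge2R$, with $|\nabla\chi|\le C/R$. Integration by parts and H\"older's inequality yield
$$\int_{|x|<R}|v|^3dx\le\int_{\R^3}\chi\,\langle v,\nabla f\rangle\,dx=-\int_{K_R}(f-c_R)\langle v,\nabla\chi\rangle\,dx\le C\int_{K_R}|v|^3dx.$$
The last integral tends to zero as $R\to\infty$. \hfill$\square$

\bigskip\bigskip
\centerline{REFERENCES}

\bigskip\noindent [CC] D. Chae, P. Constantin, {\it Remarks on a Liouville-type theorem for Beltrami flows}, Int. Math. Res. Not. 2015, 10012--10016.

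\medskip\noindent [CLV] P. Constantin, J. La, V. Vicol, {\it Remarks on a paper by Gavrilov: Grad--Shafranov equations, steady solutions of the three dimensional incompressible Euler equations with compactly supported velocities, and applications}, Geom. Funct. Anal. 29 (2019), 1773--1793.

\medskip\noindent [G] A.V. Gavrilov, {\it A steady Euler flow with compact support}, Geom. Funct. Anal. 29 (2019), 190--197; arXiv:1810.08020.

\medskip\noindent [N] N. Nadirashvili, {\it Liouville theorem for Beltrami flow}, Geom. Funct. Anal. 24 (2014), 916--921.

\medskip\noindent [NV] N. Nadirashvili, S. Vl\u adu\c t, {\it Integral geometry of Euler equations}, Arnold Math. J. 3 (2017), 397--421; arXiv:1608.08850. Statements and formulas are cited by their numbers in the arXiv version.

\medskip\noindent [S1] V.A. Sharafutdinov, {\it Integral Geometry of Tensor Fields}, VSP, Utrecht, 1994.

\medskip\noindent [S2] V.A. Sharafutdinov, {\it A Radon type transform related to the Euler equations for ideal fluid}, Sib. \`Elektron. Mat. Izv. 20 (2023), no. 2, 880--912.

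\end{document}
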